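\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathbb{H}^2}

\begin{document}

\title{Bridge distance and uniqueness of plats under optimal twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson and Moriah showed that a $2m$-plat with $n-1$ rows and at least three crossings in each twist box has bridge distance $\lceil n/(2(m-2))\rceil$. We determine how much twisting this formula needs. For $m\geq 4$ and $n>2(m-2)$, two crossings in each box suffice, with arbitrary signs, and one does not. For $m=3$ two crossings do not suffice: there are arbitrarily tall examples of distance at most two. We then prove their conjecture that a plat with at least three crossings in each box and $n>4m(m-2)$ is determined by its link, up to rotation, for every $m\geq 3$.
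\end{abstract}

\maketitle

\section{Introduction}

A link $K\subset S^3$ with an $m$-bridge sphere $\Sigma$ can be drawn as a $2m$-plat, that is, as a braid on $2m$ strands closed off by $m$ arcs at each end. We arrange the braid in $n-1$ rows of twist boxes, with $m-1$ boxes in each odd row and $m$ in each even row. Each box holds a signed number of half twists, its {\it coefficient}. As in Johnson--Moriah~\cite{JM}, $m$ is the {\it width} and $n$ the {\it height}. Our conventions are fixed in Section~\ref{plats}.

\begin{definition}
A plat is {\it $t$-highly twisted} if every coefficient has absolute value at least $t$.
\end{definition}

Bachman and Schleimer~\cite{BS} attach to $\Sigma$ a distance $d(\Sigma)$, modeled on Hempel's distance for Heegaard splittings~\cite{He}. The main theorem of~\cite{JM} states that $d(\Sigma)=\lceil n/(2(m-2))\rceil$ for $3$-highly twisted plats of width $m\geq3$. We find the least amount of twisting for which this formula holds. Put
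\[
t(3)=3,\qquad t(m)=2\quad\text{for } m\geq 4 .
\]

\begin{theorem}\label{main}
Let $m\geq 3$.
\begin{enumerate}
\item The bridge sphere of a $t(m)$-highly twisted $2m$-plat of height $n>2(m-2)$ has distance exactly $\lceil n/(2(m-2))\rceil$.
\item There are $(t(m)-1)$-highly twisted $2m$-plats of arbitrarily large height whose bridge spheres have distance at most $2$.
\end{enumerate}
\end{theorem}

For $m=3$, part (1) is the theorem of~\cite{JM}, and part (2) shows that its hypothesis cannot be lowered. For all larger widths, part (1) lowers the hypothesis from three to two. To our knowledge, three was the best bound previously known. If $n\leq 2(m-2)$ then $d(\Sigma)\leq1$ for all coefficients, with equality exactly when $K$ is not split. So the formula also holds in that range for knots. We do not treat the splitting question for links.

Large distance forces the bridge sphere to be unique.

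\begin{theorem*}[Tomova~\cite{To} for knots; Johnson--Tomova~\cite{JT} for links]
Let $\Sigma$ be an $m$-bridge sphere for $K\subset S^3$ with $m\geq3$ and $d(\Sigma)>2m$. Then every bridge sphere for $K$ with at most $m$ bridges is isotopic to $\Sigma$.
\end{theorem*}

Hence a $2$-highly twisted plat with $m\geq4$ and $n>4m(m-2)$ displays the unique minimal bridge sphere of its link. Johnson and Moriah conjectured that, for $3$-highly twisted plats of this height, the diagram itself is unique. We prove this.

\begin{theorem}\label{unique}
Let $P$ be a $3$-highly twisted plat projection of $K$ of width $m\geq3$ and height $n>4m(m-2)$. Then every $3$-highly twisted plat projection of $K$ of width at most $m$ equals $P$, up to rotations by $\pi$ about the vertical and horizontal axes. In particular, $K$ has only one $3$-highly twisted plat projection satisfying this height bound.
\end{theorem}

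For widths $m\geq4$ such a statement was announced in the preprints~\cite{MP,Even}, by way of vertical spheres. The later paper of Lazarovich, Moriah, Pinsky and Purcell~\cite{LMPP} proves uniqueness for $4$-highly twisted plats of width at least four with an odd number, at least three, of rows. It poses the extension to $3$-highly twisted plats and to width three as a conjecture. Our proof uses none of these papers, and it covers width three and both parities of $n$.

\begin{remark}
Theorem~\ref{unique} is false for $2$-highly twisted plats (Remark~\ref{nonunique}). It proves the conjecture of~\cite{LMPP} for $n>4m(m-2)$, but says nothing about shorter plats.
\end{remark}

We take from~\cite{JM} the path that gives the upper bound, and the plan of letting control over a curve spread by one column in each row. In place of train tracks we use coordinates on a circle at infinity, which refine the annular twisting numbers of Masur and Minsky~\cite{MM}. Our way of excluding waves is in the spirit of Takao's well-mixed condition~\cite{Ta}.

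Sections~\ref{distance}--\ref{upper} contain definitions and the upper bound. The coordinates are introduced in Section~\ref{walls} and followed through the plat in Sections~\ref{winding} and~\ref{stepping}. Section~\ref{waves} treats disks and completes the lower bound, and Section~\ref{examples} gives the examples. Sections~\ref{reading}--\ref{final} prove Theorem~\ref{unique}.

\section{Bridge distance}\label{distance}

A {\it curve} in a punctured sphere is an isotopy class of simple closed curves with at least two punctures on each side. We write $\iota(x,y)$ for the geometric intersection number. Two curves are {\it disjoint} if $\iota(x,y)=0$, and otherwise they {\it intersect}. A {\it path} of length $d$ is a sequence of curves $x_0,\dots,x_d$ in which consecutive curves are disjoint.

\begin{definition}
Let $\Sigma$ be a bridge sphere for $K$, punctured by $K$. Let $\DD^-$ and $\DD^+$ be the sets of curves that bound disks in the complement of $K$ below and above $\Sigma$. We call these the {\it bottom} and {\it top disk curves}. The {\it distance} $d(\Sigma)$ is the least length of a path from $\DD^-$ to $\DD^+$.
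\end{definition}

Each side of a disk curve contains an even number of punctures.

\section{Plats}\label{plats}

Let $S$ be a sphere with punctures $p_1,\dots,p_{2m}$ in order along its equator. Let $e_k$ be the equatorial arc from $p_k$ to $p_{k+1}$, with indices modulo $2m$. Let $c_k$ be the boundary of a neighborhood of $e_k$, and let $\sigma_k$ be the half twist about $e_k$. For $2\leq k\leq 2m-2$, let $\gamma_k$ be the curve that meets the equator once in $e_0$ and once in $e_k$. Its {\it left} side contains $p_1,\dots,p_k$. Note that $\gamma_2=c_1$ and $\gamma_{2m-2}=c_{2m-1}$.

A {\it box} is a pair $(i,k)$ with $1\leq i\leq n-1$, $1\leq k\leq 2m-1$ and $i+k$ odd. It lies in row $i$ and column $k$ and has coefficient $a_{i,k}$. (Unlike~\cite{JM}, we index by the column.) A box is {\it outer} if $k=1$ or $k=2m-1$, and {\it inner} otherwise. Row $i$ is the product of commuting half twists
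\[
\phi_i=\prod_{k}\sigma_k^{a_{i,k}} .
\]
{\it Level} $i$ is a horizontal sphere between rows $i-1$ and $i$, identified with $S$. The braid identifies all the levels with $\Sigma$. So a curve in $\Sigma$ has a picture in $S$ at each level, and $\phi_i$ takes its picture at level $i$ to its picture at level $i+1$.

The bottom bridges are parallel to the arcs $e_k$ of level $1$ with $k$ odd. The top bridges are parallel to the arcs $e_k$ of level $n$ with $k+n$ odd; for odd $n$ these include $e_0$. We call these arcs {\it caps}. Rotation about the vertical axis exchanges columns $k$ and $2m-k$, and the words ``by symmetry'' refer to this. Throughout,
\[
R=2(m-2),\qquad N=\text{the even member of }\{n,n+1\}.
\]

If $i+k$ is even then $\phi_i$ fixes $\gamma_k$. For such a pair, with $0\leq i\leq n$ and $2\leq k\leq 2m-2$, the {\it region curve} $\gamma_{i,k}$ is the curve whose picture at levels $i$ and $i+1$ is $\gamma_k$. For even $i$ we call $\gamma_{i,2}$ and $\gamma_{i,2m-2}$ the {\it outer curves} of row $i$. When $n$ is odd we add one more row of region curves: for even $k$, we let $\gamma_{N,k}$ be the curve $c_k$ of level $n$. In all cases $\gamma_{0,k}\in\DD^-$ and $\gamma_{N,k}\in\DD^+$.

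\section{Upper bound}\label{upper}

This section follows~\cite{JM} and needs no hypothesis on the coefficients.

\begin{lemma}\label{cone}
If $|i-i'|\leq|k-k'|$ then $\gamma_{i,k}$ and $\gamma_{i',k'}$ are disjoint.
\end{lemma}

\begin{proof}
We may assume $i<i'$ and $k<k'$. At level $i+1$ the curve $\gamma_{i,k}$ lies in a round disk containing only $p_1,\dots,p_k$. Each row enlarges the disk that is needed by at most one puncture. So at level $\min(i',n)$ the curve lies in a round disk containing only $p_1,\dots,p_{k'-1}$, and it misses both $\gamma_{k'}$ and $c_{k'}$.
\end{proof}

\begin{lemma}\label{path}
Let $D=\lceil n/R\rceil=\lceil N/R\rceil$. There is a path of length $D$ from $\DD^-$ to $\DD^+$ whose interior vertices are outer curves of rows $R,2R,\dots,(D-1)R$.
\end{lemma}

\begin{proof}
Take $\gamma_{0,2},\gamma_{R,2m-2},\gamma_{2R,2},\dots$, changing sides at each step, and end with $\gamma_{N,2}$ or $\gamma_{N,2m-2}$. This is a path by Lemma~\ref{cone}.
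\end{proof}

\section{Walls and spans}\label{walls}

Regard $S$ as the double of a regular right-angled hyperbolic $2m$-gon with sides $e_k$, so that the punctures become cone points of angle $\pi$. The universal cover of this orbifold is $\HH$, tiled by copies of the polygon. The edges of the tiling line up to form geodesics, which we call {\it walls}. A wall has {\it type} $k$ if it covers $e_k$. The deck group is transitive on the walls of each type, and two walls can cross only if their types are consecutive.

Every curve is represented either by a simple closed geodesic or by the boundary of a thin neighborhood of a geodesic arc joining two cone points. (This is the theory of geodesic representatives in the hyperelliptic double cover; see~\cite[Chapters 1 and 9]{FM}.) We always use this representative, chosen afresh at each level. Its preimage in $\HH$ is a union of disjoint lines, the {\it lifts} of the curve. A lift has two endpoints at infinity and crosses each wall at most once. Lifts of disjoint curves never have linked endpoints.

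Fix a wall $L$ of type $k$, and identify it with $\mathbb{R}$ so that its vertices are the integers. Let $M_u$ be the wall crossing $L$ at $u$. Its type is alternately $k-1$ and $k+1$, and we call it the {\it type of $u$}. Now fix a side of $L$. Walking along $M_u$ away from $L$, we next cross a wall $L_u$, which has type $k\pm2$ if $u$ has type $k\pm1$. The walls $L_u$ cut off disjoint closed intervals $I_u$ from the circle at infinity, and $I_u$ contains an end of $M_u$.

\begin{definition}
A point at infinity on this side of $L$ has {\it $L$-coordinate} $u$ if it lies in $I_u$, and $u+\frac12$ if it lies between $I_u$ and $I_{u+1}$. A lift that crosses $L$ has two {\it coordinates}, one on each side. Its {\it span} over $L$ is the open interval between these two numbers.
\end{definition}

The following facts are immediate.
\begin{enumerate}
\item[(C1)] If a lift crosses $L$ between $M_u$ and $M_v$ and crosses neither of them, then both coordinates lie in $[u,v]$.
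\item[(C2)] If the integer $u$ lies in the span, then the lift crosses $M_u$. If $u$ is a coordinate, then the lift crosses $L_u$.
\item[(C3)] The half turn about the vertex $u$ is a deck transformation, and it takes coordinates $(s_1,s_2)$ to $(2u-s_2,2u-s_1)$. So a span of a curve can be {\it moved} by reflections in integers and by even translations.
\end{enumerate}

\begin{lemma}\label{straddle}
If both coordinates of a lift of $y$ lie in the span of a lift of $x$, then $x$ and $y$ intersect.
\end{lemma}

\begin{proof}
The endpoints of the two lifts occur in opposite orders on the two sides of $L$, so they are linked.
\end{proof}

\begin{lemma}\label{twist}
Let $\phi=\prod\sigma_l^{a_l}$, where $l$ runs over indices with the parity of $k$. Then $\phi$ has a lift that preserves $L$, preserves the coordinates on one chosen side of $L$, and adds $\pm2a_k$ to those on the other side.
\end{lemma}

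\begin{proof}
Choose the half twists with thin supports. These supports lift to disjoint strips around the walls with the parity of $k$. Take the lift of $\phi$ that is the identity on the complementary region next to $L$ on the chosen side. It preserves each interval $I_u$ on that side. In the double cover $\sigma_k$ lifts to a Dehn twist about a geodesic made of two edges. So on the region on the other side, our lift agrees with translation along $L$ by $2a_k$ edges, and it takes $I_u$ to $I_{u\pm2a_k}$.
\end{proof}

\begin{lemma}\label{corner}
Let $M=M_u$, with its origin at $L\cap M$. Let $\xi$ be a point at infinity with $L$-coordinate $s$ and $M$-coordinate $s'$.
\begin{enumerate}
\item If $|s-u|\geq\frac12$ then $|s'|\leq1$.
\item If $|s-u|\geq1$ and $m\geq4$ then $|s'|\leq\frac12$.
\item If $|s-u|\geq\frac32$ then $s'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $s>u$. Let $T$ be the tile at $L\cap M$ in the quadrant that contains $\xi$. List the walls through its sides in cyclic order as
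\[
A_0=L,\quad A_1=M_{u+1},\quad A_2=L_{u+1},\quad\dots,\quad A_{2m-2}=L_u,\quad A_{2m-1}=M .
\]
Let $J_r$ be the closed interval at infinity that $A_r$ separates from $T$. Going from the end of $L$ to the end of $M$ in this quadrant, we pass through $J_1,\dots,J_{2m-2}$ in order, and only consecutive intervals overlap. The $L$-coordinate is $u+1$ on $J_2$ and $u$ on $J_{2m-2}$. The $M$-coordinate is $0$ on $J_1$ and $\pm1$ on $J_{2m-3}$.

A point before $J_{2m-2}$ lies in or before $J_{2m-3}$, which gives (1). If $m\geq4$, a point in or before $J_2$ lies before $J_{2m-3}$, which gives (2). A point before $J_2$ lies in $J_1$, which gives (3).
\end{proof}

\section{Winding and following}\label{winding}

In Sections~\ref{winding}--\ref{waves} the plat is $t(m)$-highly twisted. So that statements about rows $i\geq n$ make sense, we continue the braid upward with all coefficients equal to $3$. The top caps stay at level $n$.

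Let $b=(i,k)$ be a box. The spans of a curve over walls of type $k$ are said to be {\it below} $b$ when taken at level $i$, and {\it above} $b$ when taken at level $i+1$. By Lemma~\ref{twist} they correspond to one another, with one coordinate shifted by $\pm 2a_{i,k}$. This shift preserves the type of an integer.

\begin{definition}
A curve $x$ is {\it wound} at $b$ if some span above $b$ contains two consecutive integers. It is {\it firmly wound} if some span above $b$ has length at least $3$ and an integer endpoint. For $l=k\pm1$, the curve {\it follows $e_l$ at $b$ with error $\epsilon$} if, below $b$, some lift has an integer of type $l$ as one coordinate and its other coordinate is within $\epsilon$ of this integer.
\end{definition}

Every span of length at least $\frac52$ contains two consecutive integers. If $x$ follows $e_l$ at $b$ with error $\epsilon\leq1$, then some span above $b$ has length at least $2|a_{i,k}|-\epsilon$ and an endpoint of type $l$. In particular $x$ is firmly wound at $b$.

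\begin{lemma}\label{propagate}
Let $x$ be wound at $(i,k)$, and let $b'=(i+1,k\pm1)$ be a box. Then $x$ follows $e_k$ at $b'$ with error $1$, and so is firmly wound at $b'$. The error is $\frac12$ if $m\geq4$ and $x$ is firmly wound at $(i,k)$. It is $0$ if some span above $(i,k)$ has length at least $5$ and an integer endpoint.
\end{lemma}

\begin{proof}
The span contains consecutive integers $u$ and $u+1$, one of each type, and the lift crosses $M_u$ and $M_{u+1}$. Each of the two integers is at distance at least $\frac12$ from one end of the span and at least $\frac32$ from the other. Apply Lemma~\ref{corner}, noting that the origins of $M_u$ and $M_{u+1}$ have type $k$. In the last two cases we can choose $u$ so that the smaller distance is at least $1$ and at least $2$, respectively.
\end{proof}

\begin{lemma}\label{block}
Suppose $x$ follows $e_l$ at $b=(i,k)$ with error $\epsilon\leq1$, and $y$ is disjoint from $x$. Then every span of $y$ below $b$ has length at most $2$. If $\epsilon=\frac12$, a span of length $2$ has endpoints that are integers of type $l$. If $|a_{i,k}|\geq3$ and $y$ crosses $e_k$ at level $i$, then $y$ has a span of length at least $4$ above $b$, and so is wound at $b$.
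\end{lemma}

\begin{proof}
Number the wall so that the even integers have type $l$. By (C3), for each even $u$ the curve $x$ has a lift with both coordinates in $[u,u+\epsilon]$, and one with both in $[u-\epsilon,u]$. By Lemma~\ref{straddle}, no span of $y$ contains one of these intervals. So no span of $y$ contains two consecutive integers, and each has length at most $2$. A span of length $2$ that contains an even $u$ also contains $u+\frac12$ or $u-\frac12$. This proves the second claim. The third follows from the first by Lemma~\ref{twist}.
\end{proof}

\section{Stepping through the plat}\label{stepping}

\begin{definition}
Let $i$ be odd. A curve is {\it full} at row $i$ if it is wound at every box of that row, with the possible exception of either the first or the last. If $m\geq4$ we require it to be firmly wound at these boxes.
\end{definition}

\begin{lemma}\label{spread}
A curve that is wound at a box of an odd row $i$ is full at row $i+R-2$. If $m\geq4$, a curve that is wound at an inner box of an even row $i$ is full at row $i+R-3$. A curve that is full at row $i$ is full at row $i+2$.
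\end{lemma}

\begin{proof}
By Lemma~\ref{propagate}, a curve wound at $(i,k)$ is firmly wound at every box $(i+r,k')$ with $r\geq1$ and $|k'-k|\leq r$. By symmetry assume $k\leq m$. In the first case take $r=2m-6$, and in the second take $r=2m-7$. In both, the columns $2,4,\dots,2m-4$ are reached. The last claim also follows from Lemma~\ref{propagate}.
\end{proof}

\begin{lemma}\label{step}
If $x$ is full at row $i$ and $y$ is disjoint from $x$, then $y$ is wound at some box of row $i+2$. Hence $y$ is full at row $i+R$.
\end{lemma}

\begin{proof}
By symmetry, $x$ is wound at $(i,k)$ for all even $k\leq2m-4$. By Lemma~\ref{propagate} it is firmly wound at $(i+1,k)$ for all odd $k\leq 2m-3$. So it follows $e_{k-1}$ at every box $(i+2,k)$, and it also follows $e_3$ at $(i+2,2)$. The error is $1$, and it is $\frac12$ if $m\geq4$. We work at level $i+2$.

Suppose that $y$ crosses one of $e_2,e_4,\dots,e_{2m-2}$, and let $e_k$ be the first such arc. If $m=3$, Lemma~\ref{block} shows that $y$ is wound at $(i+2,k)$. Let $m\geq4$. By Lemma~\ref{block}, a span of $y$ of length $2$ below $(i+2,k)$ would have endpoints of type $k-1$. For $k\geq4$ this would make $y$ cross $e_{k-2}$, by (C2). For $k=2$ the endpoints would have type $3$ as well as type $1$. Both are impossible. So the spans below the box have length at most $\frac32$, those above have length at least $\frac52$, and $y$ is wound.

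It remains to rule out that $y$ crosses none of these arcs. The complement of $e_1\cup\dots\cup e_{2m-2}$ contains no curve, so $y$ would cross some $e_k$ with $k\leq 2m-3$ odd. If $k\geq3$ then $y$ misses $e_{k\pm1}$, and by (C1) its coordinates lie in some $[u,u+1]$. Since $x$ is wound at $(i+1,k)$, this contradicts Lemma~\ref{straddle}. So $y$ crosses $e_1$ and misses $e_2$ and $e_3$. Number a wall of type $1$ so that the even integers have type $2$. By (C1) and (C2), some lift of $y$ has both coordinates in $[\frac12,\frac32]$. But $x$ is firmly wound at $(i+1,1)$, so one of its spans can be moved to contain $(0,3)$ or $(-1,2)$. This again contradicts Lemma~\ref{straddle}.
\end{proof}

\section{Waves}\label{waves}

\begin{lemma}\label{wave}
Let $y$ be a top disk curve at level $n$, or a bottom disk curve at level $1$. Let $e_g$ be an equatorial arc that is not a cap.
\begin{enumerate}
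\item For some $e_k$ that is not a cap, a lift of $y$ crosses a wall of type $k$ with both coordinates in an interval $[u,u+1]$, $u\in\mathbb{Z}$.
\item Either we can take $k\neq g$ in (1), or there is a cap $e_j$ with $j\notin\{g-1,g+1\}$ and a lift of $y$ that crosses a wall of type $j-1$ or $j+1$ with both coordinates in $[u-1,u+1]$, where $u$ has type $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ misses the caps, then it crosses at least two of the other arcs, and each crossing satisfies (1) by (C1).

Otherwise, the signed crossings of $y$ with the caps spell its class in the free fundamental group of the tangle exterior. This class is trivial, so two consecutive letters cancel. Thus $y$ contains a {\it wave}: a subarc $\omega$, with interior disjoint from the caps, that leaves a cap $e_j$ into one hemisphere and returns to $e_j$ from the same hemisphere. Let $\ell$ be a lift of $y$. A lift of $\omega$ in $\ell$ joins two walls $M'\neq M''$ of type $j$. The rest of $\ell$ lies beyond $M'$ and $M''$, and these are disjoint from all other walls that cover caps.

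If $\omega$ crossed no arcs other than $e_{j\pm1}$, its lift would stay in the tiles along $M'$. Each of these has only one side of type $j$, so we would have $M''=M'$. Hence the lift of $\omega$ crosses a wall $L$ of type $k\notin\{j-1,j+1\}$. No wall transverse to $L$ has type $j$, so $\ell$ crosses none of them. This proves (1).

Suppose that every such crossing has $k=g$. Then $j\notin\{g-1,g+1\}$. The interior of $\omega$ crosses the equator an even number of times, and never crosses the same arc twice in succession. So the lift of $\omega$ also crosses a wall $L$ of type $j\pm1$. Say that it does so between $0$ and $1$, where $0$ has type $j$. Then $\ell$ misses $M_1$ and crosses $M_0$ at most once. So it has one coordinate $s_2\in[0,1]$, and the other satisfies $s_1\leq1$. The half turn about $0$ takes $\ell$ to a disjoint lift with coordinates $(-s_2,-s_1)$, which crosses $L$ between $-1$ and $0$. Therefore $s_1\geq-s_2\geq-1$.
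\end{proof}

\begin{lemma}\label{bottom}
Every bottom disk curve is full at row $R-1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{wave} with $g=0$. It gives a span of length at most $2$ below a box $b$ of row $1$. If the length is at most $\frac32$, or if $m=3$, then the curve is wound at $b$ and Lemma~\ref{spread} applies.

Otherwise $m\geq4$ and the coordinates are $u\pm1$, where $u$ has type $j$ and $3\leq j\leq 2m-3$. Above $b$ the coordinates are distinct integers with the parity of $u+1$. So the span contains an integer of type $j$ at distance at least $1$ from both ends. By Lemma~\ref{corner}(2), the curve has a span of length at most $1$ below $(2,j)$. It is therefore wound at the inner box $(2,j)$, and Lemma~\ref{spread} applies again.
\end{proof}

\begin{lemma}\label{top}
A curve $x$ intersects every top disk curve in each of the following cases.
\begin{enumerate}
\item The height $n$ is odd and $x$ is wound at every box of row $n-1$.
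\item There is an arc $e_g$, not a cap, with this property. For each cap $e_j$ with $j\notin\{g-1,g+1\}$, and for both $k=j\pm1$, some span of $x$ above $(n-1,k)$ contains three consecutive integers whose middle one has type $j$.
\item The curve $x$ is full at a row $i\leq n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cases (1) and (2) follow from Lemma~\ref{wave}, (C3) and Lemma~\ref{straddle}. For (2), note that since $m\geq3$, every arc other than $e_g$ and the caps is adjacent to one of the caps $e_j$ in the hypothesis.

We reduce (3) to (2). If $n$ is odd, we may assume that $i=n-2$ and that the exceptional box is the last one, and we take $g=2m-1$. If $n$ is even, we may assume that $i=n-3$, and we take $g=0$. Either way $x$ is wound at $(n-2,j)$ for every cap $e_j$ with $j\notin\{g-1,g+1\}$, and firmly so if $m\geq4$. Apply Lemma~\ref{propagate}. If $m\geq4$, there is a span above $(n-1,j\pm1)$ of length at least $\frac72$ with an endpoint of type $j$. If $m=3$, there is one of length at least $5$. Each contains the required three integers.
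\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Lemma~\ref{path} gives the upper bound. Let $x_0,\dots,x_d$ be a path from $\DD^-$ to $\DD^+$. By Lemmas~\ref{bottom} and~\ref{step}, $x_r$ is full at row $(r+1)R-1$. Since $R-1\leq n-2$, Lemma~\ref{top} shows that $x_0\notin\DD^+$, so $d\geq1$. The curve $x_{d-1}$ is full at row $dR-1$ and is disjoint from a top disk curve. By Lemma~\ref{top}, $dR-1>n-2$. Hence $d\geq n/R$.
\end{proof}

\section{Too few twists}\label{examples}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For $m\geq4$, let every coefficient be $1$. Then $\phi_2\phi_1$ contains each generator once, so it is conjugate to $\sigma_1\cdots\sigma_{2m-1}$. Its $2m$-th power is the full twist, which acts trivially on curves. Thus the distance depends only on $n$ modulo $4m$. By Lemma~\ref{path} it is at most $1$ when $n\equiv2\pmod{4m}$.

For $m=3$, let
\[
\phi_i=\sigma_2^{2}\sigma_4^{-2}\quad(i\text{ odd}),\qquad \phi_i=\sigma_1^{2}\sigma_3^{2}\sigma_5^{-2}\quad(i\text{ even}).
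\]
Let $\zeta$ and $\zeta'$ be the two arcs from $p_2$ to $p_5$ that lie in a single hemisphere. The map $\sigma_2^2$ pushes $p_2$ once around $p_3$. So for one of the two arcs, say $\zeta$, it moves the initial segment to the other side of $p_3$. The reflection $p_k\mapsto p_{7-k}$ that preserves each hemisphere fixes $\zeta$ and conjugates $\sigma_2^2$ to $\sigma_4^{-2}$. So $\sigma_4^{-2}$ moves the final segment to the other side of $p_4$, and $\sigma_2^2\sigma_4^{-2}(\zeta)=\zeta'$.

The rotation $p_k\mapsto p_{k+3}$ about the poles fixes both arcs. Conjugating by it gives $\sigma_5^2\sigma_1^{-2}(\zeta)=\zeta'$, that is, $\sigma_1^2\sigma_5^{-2}(\zeta')=\zeta$. Also $\sigma_3$ fixes both arcs. Hence the curve around $\zeta$ at level $1$ is the curve around $\zeta$ or $\zeta'$ at every level, and it is always disjoint from $c_3$ and $c_0$. Now $c_3$ is a bottom disk curve at level $1$, and one of $c_3$, $c_0$ is a top disk curve at level $n$. So $d(\Sigma)\leq2$ for every $n$.
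\end{proof}

\begin{remark}\label{nonunique}
Let $T=(\sigma_1\sigma_2^2)^2$ be the Dehn twist about $\gamma_3$. Then $\sigma_1^4\sigma_2^2=\sigma_1^3\sigma_2^{-2}\cdot\sigma_1^{-1}T$. The map $\sigma_1^{-1}T$ commutes with $\sigma_k$ for $k\geq4$ and extends over the bottom tangle. So changing $(a_{1,2},a_{2,1})$ from $(2,4)$ to $(-2,3)$ does not change the link. This familiar continued fraction move shows that $2$-highly twisted plats are not unique.
\end{remark}

\section{Reading the plat from its curves}\label{reading}

From now on all plats are $3$-highly twisted. For an inner box $b=(i,k)$, let $W_b$ be the four-holed sphere between $\gamma_{k-1}$ and $\gamma_{k+1}$ at level $i$. Here $\gamma_1$ and $\gamma_{2m-1}$ stand for the punctures $p_1$ and $p_{2m}$. Let $c_b$ be the curve $c_k$ of level $i$. In $W_b$ the curves $\gamma_{i-1,k}$, $\gamma_{i+1,k}$ and $c_b$ have slopes $0$, $\pm a_{i,k}$ and $\infty$.

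\begin{lemma}\label{core}
The curves $\gamma_{i-1,k}$ and $\gamma_{i+1,k}$ determine $c_b$.
\end{lemma}

\begin{proof}
They fill $W_b$. Since $|a_{i,k}|\geq3$, the curve $c_b$ is the only curve in $W_b$ that meets each of them twice.
\end{proof}

Say that $\gamma_{i,k}$ is {\it under} $\gamma_{i',k'}$ if $i'-i\geq|k-k'|+2$.

\begin{lemma}\label{majority}
Let $z$ be a region curve, let $\gamma=\gamma_{i,k}$ be under $z$, and let $\delta=\gamma_{i+1,k\pm1}$. Then $\iota(z,\gamma)>2\,\iota(z,\delta)$. The curve $\delta$ is determined by $z$, by $\gamma$, and by the side of $\gamma$ on which it lies. The same holds with the plat turned upside down.
\end{lemma}

\begin{proof}
Write $f=\iota(z,\cdot)$ and put all curves in minimal position. Suppose that curves $\alpha$ and $\beta$ bound a once-punctured annulus. An arc of $z$ in this annulus with both ends on $\alpha$ will be called a {\it turn} on $\alpha$. Turns on $\alpha$ and turns on $\beta$ cannot both occur. So the number of turns on $\alpha$ is $\max\{0,f(\alpha)-f(\beta)\}/2$.

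We prove the inequality by downward induction on $i$. Let $\gamma^+=\gamma_{i+2,k}$. If $\gamma^+=z$ then $f(\gamma)>0=f(\delta)$. Otherwise one of the curves $\gamma_{i+1,k\pm1}$ is under $z$, and $f$ is positive on it by induction. Let $\lambda$ be whichever of them has the larger value of $f$. By Lemma~\ref{cone}, $\lambda$ is under $z$, so $f(\lambda)>2f(\gamma^+)$ by induction.

There are $(f(\lambda)-f(\gamma^+))/2$ turns on $\lambda$ in the annulus between $\lambda$ and $\gamma^+$. Each is an arc of $W_{(i+1,k)}$ with the slope of $\gamma^+$, so it crosses $\gamma$ at least six times. It therefore contains at least two turns on $\gamma$ in the annulus between $\lambda$ and $\gamma$. Thus
\[
f(\gamma)-f(\lambda)\geq2\bigl(f(\lambda)-f(\gamma^+)\bigr)>f(\lambda),
\]
and $f(\gamma)>2f(\lambda)\geq2f(\delta)$.

Now $z$ has $f(\gamma)/2$ arcs on the side of $\gamma$ that contains $\delta$. By the inequality, more than half of them are turns on $\gamma$ in the annulus between $\gamma$ and $\delta$. These turns are all isotopic, so their isotopy class is determined. Such an arc cuts this side of $\gamma$ into a once-punctured disk and a disk whose boundary is $\delta$.
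\end{proof}

The next lemma is a form of keenness in the sense of Ido, Jang and Kobayashi~\cite{IJK}.

\begin{lemma}\label{keen}
Let $k$ be even with $2\leq k\leq2m-4$, and let $x=\gamma_{N-(2m-2-k),\,2m-2}$. Then $\gamma_{N,k}$ is the only top disk curve that is disjoint from $x$ and, if $k>2$, lies on the same side of $\gamma_{N-1,k-1}$ as $x$.
\end{lemma}

\begin{proof}
We work at level $n$, where $x$ is obtained from $c_{2m-1}$ by half twists $\sigma_l$ with $l\geq k+2$. If $k>2$, delete the $k/2-1$ top bridges whose caps lie to the left of $\gamma_{k-1}$. This leaves one puncture on the left. So distinct curves on the right remain distinct, and disk curves remain disk curves. We are reduced to the case $k=2$ for a plat of width $m-k/2+1\geq3$.

So let $k=2$ and $z=\gamma_{N,2}$. This curve surrounds a single cap and is disjoint from $x$. Suppose that $y\neq z$ is another top disk curve disjoint from $x$. If $y$ intersects $z$, consider an outermost arc of intersection of their disks, on the disk bounded by $y$. It gives a subarc of $y$ that forms a disk curve with either arc of $z$ between its endpoints. The subarc lies outside the twice-punctured disk bounded by $z$, since no disk curve surrounds a single puncture. Replacing $y$ by one of these curves, we may assume that $y$ is disjoint from $z$, still disjoint from $x$, and different from $z$.

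Delete the bridge surrounded by $z$. By parity, $y$ still has at least two punctures on each side, so it is a top disk curve of the smaller tangle. The curve $x$ becomes an outer curve in row $N-R$ of a $3$-highly twisted plat of width $m-1$. If $m-1\geq3$, apply Theorem~\ref{main}(1) to the rows above $x$. They form a plat of height at least $R-1>2(m-3)$ in which $x$ is a bottom disk curve. So $x$ intersects $y$, a contradiction.

If $m-1=2$, disjoint curves are equal, so $x=y$. But $x$ is now $\sigma_2^a(\gamma_2)$ with $a\neq0$ if $n$ is even, and $\gamma_2$ if $n$ is odd. The only top disk curve is $\gamma_2$ in the first case and $c_2$ in the second.
\end{proof}

\section{Rigidity of the top tangle}\label{rigidity}

In this section rows may be renumbered by any even shift.

\begin{proposition}\label{tangle}
Let $P$ and $P'$ be $3$-highly twisted plats of width $m$. Suppose that their sets of top disk curves have the same picture at some level $h$. Then $n=n'$, and $a_{i,k}=a'_{i,k}$ for all $i\geq h$.
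\end{proposition}

\begin{proof}
We identify the two bridge spheres at level $h$. The rows below this level play no part, so we replace them in both plats by the same long block of rows with coefficient $3$.

\smallskip
{\it Step 1: $N=N'$.} For even $i$ far below $h$, the curve $\gamma_{i,2}$ is common to both plats. Its distance from $\DD^+$ is $\lceil (N-i)/R\rceil$, by Lemma~\ref{cone} and by Theorem~\ref{main}(1) applied to the rows above row $i$. Letting $i$ run through $R/2$ consecutive even values gives $N=N'$.

\smallskip
{\it Step 2: the rows $i\leq N-R-1$ agree.} Suppose not, and let $i$ be the first row that differs. Put $\Delta_l=a'_{i,l}-a_{i,l}$ and $\Delta_0=0$. Choose $k$ with $\Delta_k\neq0$, inner if possible. By symmetry assume $k\leq m$. Let $z$ be the curve around a top cap $e_j$ of $P$ with $|j-k|\leq1$ and $j\neq0$. We have $n\geq i+2$, and $j=k$ if $n=i+2$. So the last clause of Lemma~\ref{propagate}, applied downward, gives the following at level $i+1$ of $P$, for each box $(i+1,k')$ with $k'=k\pm1$.
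\begin{enumerate}
\item[(a)] Over a wall of type $k'$, the curve $z$ has a span of length at least $6$ whose endpoints are integers of type $k$.
\item[(b)] For both $l=k'\pm1$, some lift of $z$ crosses a wall of type $l$ with both coordinates equal to the same integer of type $k'$.
\end{enumerate}
The picture of $z$ at level $i+1$ of $P'$ is obtained by applying $\psi=\prod\sigma_l^{\Delta_l}$. We draw two conclusions.

\smallskip
(I) {\it Let $k'$ and $l$ be as in (b), with $l$ inner and $\Delta_l\neq0$, and let $k''$ be the other neighbor of $l$. Then $z$ is wound in $P'$ at $(i+1,k'')$.}

Indeed, $\psi$ turns the coordinates in (b) into distinct integers of type $k'$. The span now contains an integer of type $k''$. By Lemma~\ref{corner}(1) there is a span of length at most $2$ below $(i+1,k'')$, and hence one of length at least $4$ above it.

\smallskip
(II) {\it Let $(i+1,k\pm1)$ be a box with $\Delta_{k\pm2}=0$. Then in $P'$ some span of $z$ above this box contains three consecutive integers whose middle one has type $k$.}

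By (a), we can number a wall $L$ of type $k\pm1$ so that the odd integers have type $k$ and a span of $z$ contains $(-3,3)$. The corresponding lift has one endpoint beyond $M_1$ and one beyond $M_{-1}$. By Lemma~\ref{corner}(3), their $M_1$- and $M_{-1}$-coordinates are $0$. Since $\Delta_{k\pm2}=0$, there is a lift of $\psi$ that is the identity near the vertex $0$ of $L$. By Lemma~\ref{twist} it changes these two coordinates to $\pm2\Delta_k$. By Lemma~\ref{corner}(3), with the roles of the walls exchanged, the new endpoints have $L$-coordinates $1$ and $-1$. They lie on opposite sides of $L$, because our lift of $\psi$ commutes with the half turn about $0$. So above the box there is a span of length at least $4$ with odd endpoints. This proves (II).

\smallskip
We now show that $z$ satisfies one of the hypotheses of Lemma~\ref{top} in $P'$. This is a contradiction, since $z$ is a top disk curve of $P'$ and is disjoint from itself. If $k$ is inner, then $z$ is wound at both boxes $(i+1,k\pm1)$ by (I), and at least one of them is inner. If $k=1$, then $i$ is even, $\Delta_3=0$, and $z$ is wound at $(i+1,2)$ by (II). By Lemmas~\ref{propagate} and~\ref{spread}, $z$ is then full at row $N-3\leq n'-2$, except possibly when $m=3$ and $i=N-3$.

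In that last case $k=2$. If $n'=N$, then $z$ is wound at $(n'-2,3)$. So it has spans of length at least $5$ above both boxes of row $n'-1$, and Lemma~\ref{top}(2) applies with $g=0$. If $n'=N-1$ and $\Delta_4\neq0$, then (I) shows that $z$ is wound at all three boxes of row $n'-1$, and Lemma~\ref{top}(1) applies. If $n'=N-1$ and $\Delta_4=0$, then (II) holds at $(n'-1,1)$ and $(n'-1,3)$, and Lemma~\ref{top}(2) applies with $g=5$.

\smallskip
{\it Step 3: all region curves agree.} By Step 2 they agree in rows $i\leq N-R$. Suppose that $\gamma_{N,k}=\gamma'_{N,k}$ for some $k$. Every other region curve $\gamma_{i,l}$ with $N-i\geq|l-k|$ has a neighbor $\gamma_{i-1,l\pm1}$ that is under $\gamma_{N,k}$. So Lemma~\ref{majority} and induction on $i$ show that all these curves agree.

By Lemma~\ref{keen} with $k=2$, and by symmetry, $\gamma_{N,2}$ and $\gamma_{N,2m-2}$ agree. Hence $\gamma_{N-1,3}$ and all the curves $\gamma_{i,2m-2}$ agree. Lemma~\ref{keen} then shows that $\gamma_{N,4}$ agrees, and hence so does $\gamma_{N-1,5}$. Continuing, all the curves $\gamma_{N,k}$ agree, and therefore all region curves do.

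\smallskip
{\it Step 4: conclusion.} The number $\iota(\gamma_{N-2,2},\gamma_{N,2})$ is at least $6$ if $n=N$, and it is $2$ if $n=N-1$. So $n=n'$. Suppose that the rows below row $i$ agree, and work at level $i$. An inner coefficient is determined by $\gamma_{i+1,k}=\sigma_k^{-a_{i,k}}(\gamma_k)$. For even $i$, the coefficient $a_{i,1}$ is then determined by the curve $\sigma_1^{-a_{i,1}}\sigma_3^{-a_{i,3}}(c_2)$. This curve is $\gamma_{N,2}$ if $i+1=n$. Otherwise it is $c_{(i+1,2)}$, which agrees by Lemma~\ref{core}. The same applies to $a_{i,2m-1}$. So row $i$ agrees.
\end{proof}

\section{Geodesics and uniqueness}\label{final}

To apply Proposition~\ref{tangle} we need a level common to two plats. We find one by showing that a shortest path between the disk sets must pass through outer curves.

\begin{lemma}\label{kinds}
Let $i$ be even, let $x$ be full at row $i-1$, and let $y$ be disjoint from $x$. Then $y$ is of one of the following kinds at row $i$.
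\begin{enumerate}
\item[(A)] It is an outer curve of row $i$.
\item[(B)] It is wound at an inner box of row $i$.
\item[(C)] It misses $e_3,e_5,\dots,e_{2m-3}$ at level $i$, and it has a span of length at least $4$ above an outer box of row $i$.
\end{enumerate}
In each case $y$ is full at row $i+R-1$. If $y$ is of kind (A) or (C), then every curve $w$ disjoint from $y$ is of kind (A) or (B) at row $i+R$.
\end{lemma}

\begin{proof}
By symmetry, $x$ is wound at $(i-1,k)$ for all even $k\leq 2m-4$. We work at level $i$. By Lemmas~\ref{propagate} and~\ref{block}, $y$ is of kind (B) if it crosses one of $e_3,e_5,\dots,e_{2m-3}$, and of kind (C) if it misses these but crosses $e_1$. Otherwise, by (C1) and Lemma~\ref{straddle}, it also misses $e_2,e_4,\dots,e_{2m-4}$. Then $y=c_{2m-1}$, which is of kind (A). In each case $y$ is wound at a box of row $i+1$, so it is full at row $i+R-1$.

For the last claim, assume by symmetry that $y=\gamma_{i,2}$, or that $y$ is of kind (C) at the box $(i,1)$. Put $i'=i+R$. Then $y$ is wound at $(i'-1,k)$ for all even $k\leq2m-4$, and it follows $e_1$ at $(i'-1,2)$ with error $1$. Suppose that $w$ is of neither kind (A) nor kind (B). By the first paragraph, $w$ crosses $e_1$ and misses $e_3$ at level $i'$. By (C2) it is not wound at $(i'-1,2)$, so by Lemma~\ref{block} it misses $e_2$ at level $i'-1$. Hence row $i'-1$ does not change its intersection with $e_1$. So at level $i'-1$ a lift of $w$ crosses a wall of type $1$ with both coordinates in $[0,2]$, where $0$ has type $2$.

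If $m=3$ and $y=\gamma_{i,2}$, then $y=c_1$ at this level, and $y$ intersects $w$. In the other cases $y$ has a span above $(i'-2,1)$ that can be moved to contain $[0,2]$. For $m\geq4$ this is because Lemma~\ref{propagate} gives a span of length at least $5$. For $m=3$ there is a span of length at least $4$. It could fail only by having endpoints of type $2$, and then $y$ would cross $e_3$ by (C2). In every case $y$ intersects $w$, a contradiction.
\end{proof}

\begin{lemma}\label{anchors}
Let $n>4m(m-2)$, and let $x_0,\dots,x_D$ be a shortest path from $\DD^-$ to $\DD^+$. There are $0<r<r'<D$ with $r'-r\geq3$ such that $x_r$ and $x_{r'}$ are outer curves, and $x_{r'}$ lies at least $3R$ rows above $x_r$.
\end{lemma}

\begin{proof}
We have $D=\lceil n/R\rceil\geq2m+1$. We define even numbers $i_r$ so that $x_{r-1}$ is full at row $i_r-1$, starting with $i_1=R$ (Lemma~\ref{bottom}). Assign to $x_r$ a kind at row $i_r$, using (C) only when neither (A) nor (B) applies. Put $i_{r+1}=i_r+R-2$ if $m\geq4$ and $x_r$ is of kind (B), and $i_{r+1}=i_r+R$ otherwise. This is legitimate by Lemmas~\ref{spread} and~\ref{kinds}. By Lemma~\ref{kinds}, kind (C) occurs only for $r=1$ or directly after kind (B).

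Let $m\geq4$, and let $q$ be the number of curves of kind (B) among $x_1,\dots,x_{D-1}$. By Lemma~\ref{top}, $DR-2q=i_D\geq n>(D-1)R$, so $q\leq m-3$. Hence at least $(D-1)-q-(q+1)\geq5$ of these curves are of kind (A). The first and last of them are at least four steps apart, and at least $4R-2q\geq3R$ rows apart.

Let $m=3$, so that $i_r=2r$, $D\geq7$ and $n\in\{2D-1,2D\}$. No $x_r$ with $r\leq D-1$ is wound at a box of row $2r-1$. Otherwise Lemma~\ref{step} would make $x_{D-1}$ full at row $2D-3\leq n-2$, contrary to Lemma~\ref{top}. We claim that no $x_r$ with $r\leq D-2$ is of kind (B). It then follows that $x_2$ and $x_5$ are of kind (A), which proves the lemma.

Suppose that such an $x_r$ is wound at $(i,3)$, where $i=2r$. Since $x_{r+1}$ is not wound in row $i+1$, Lemma~\ref{block} shows that it misses $e_2$ and $e_4$ at level $i+1$. By (C1) and Lemma~\ref{straddle} it also misses $e_3$. So it is $c_0$ at levels $i+1$ and $i+2$, and it has spans of length at least $6$ above $(i+2,1)$ and $(i+2,5)$.

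If $r+1=D-1$, this contradicts Lemma~\ref{top}(2). Indeed, we take $g=3$ if $n=i+3$, and we take $g=0$ and use Lemma~\ref{propagate} if $n=i+4$. If $r+1<D-1$, then $x_{r+2}$ is not wound in row $i+3$. So it misses $e_2$ and $e_4$ at level $i+3$, by Lemma~\ref{block}. It also misses $e_1$ and $e_5$, by (C1) and Lemma~\ref{straddle}. Hence it is $\gamma_3$ at this level. But $\gamma_3$ separates $e_1$ from $e_5$, and $x_{r+1}$ crosses both. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $P'$ be a $3$-highly twisted plat projection of $K$ of width at most $m$. By Theorem~\ref{main}, the bridge sphere $\Sigma$ of $P$ has distance $D>2m$. By the theorem of Tomova and Johnson--Tomova, $P'$ has width $m$ and we may identify its bridge sphere with $\Sigma$. By Theorem~\ref{main} again, the path that Lemma~\ref{path} provides for $P'$ is a shortest path between the two disk sets.

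If necessary, rotate $P'$ about the horizontal axis so that its top corresponds to the top of $P$. We allow for the moment that its bottom caps are then the even arcs. By Lemma~\ref{anchors}, there are curves $y$ and $z$ that are outer curves of both plats, with $z$ at least $3R$ rows above $y$ in each. After rotations about the vertical axis and an even shift of the rows of $P'$, we have $y=\gamma_{i,2}=\gamma'_{i,2}$.

In both plats, every region curve in a row below $i+2R$ is under $z$. Starting from $y$ and applying Lemma~\ref{majority} repeatedly, we find that all region curves in rows $i+R-1,\dots,i+2R$ agree. These are at least four consecutive rows. By Lemma~\ref{core}, the curves $c_1,\dots,c_{2m-1}$ of level $h=i+R+1$ therefore agree.

An orientation-preserving homeomorphism of $S$ that fixes each of these curves can be isotoped to fix the arc $e_1\cup\dots\cup e_{2m-1}$. So it is isotopic to the identity. Thus both disk sets have the same picture at level $h$ of $P$ as at level $h$ of $P'$. Proposition~\ref{tangle} shows that the plats coincide above level $h$, including their caps. Applied to their reflections in a horizontal plane, it shows that they coincide below level $h$ as well.
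\end{proof}

\end{document}
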